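# A short proof of the Grishin–Poedintseva Tauberian theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grishin and Poedintseva extended Wiener's second Tauberian theorem to arbitrary proximate orders, to kernels that are merely integrable with a weight, and to an averaged convergence hypothesis. We give a short real-variable proof of their theorem at full strength. One application of Fubini's theorem reduces it to a statement about a bounded, uniformly continuous function. We prove that statement from scratch by convolving repeatedly with a modulated Gaussian. No Tauberian theorem, division lemma or Fourier inversion is assumed.

## 1. The theorem

Measures are complex Radon measures on $(0,\infty)$. Their convergence is vague, that is, tested against $C_c(0,\infty)$.

Let $\rho(r)\to\rho\in\mathbb R$ be a proximate order and let $V(r)=r^{\rho(r)}$. With the normalisation of [GP, §2], the function $\ell(x)=\log V(e^x)-\rho x$ is continuous and even, is $C^1$ away from $0$, and satisfies $\ell'(x)\to0$ as $|x|\to\infty$. By the mean value theorem,

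$$
\log V(e^x)\ \text{is uniformly continuous on }\mathbb R,\qquad 
\lim_{r\to\infty}\frac{V(ru)}{V(r)}=u^\rho\quad(u>0).\tag{V}
$$

We use nothing else about $V$. Put

$$
\gamma(u)=\sup_{r>0}\frac{V(ru)}{u^\rho V(r)}.
$$

This function is lower semicontinuous, and $\gamma\ge1$ by (V). Throughout, $\mu$ is a measure and $K$ is a Borel function such that

$$
\sup_{r>0}\frac{|\mu|([r,er])}{V(r)}<\infty,\qquad 
\int_0^\infty |K(u)|\,u^{\rho-1}\gamma(u)\,du<\infty.\tag{H}
$$

Define

$$
\Psi(v)=\int_0^\infty K(t/v)\,d\mu(t),\qquad ds(v)=\Psi(v)\,dv,\qquad 
\kappa(\lambda)=\int_0^\infty K(u)\,u^{\rho-1+i\lambda}\,du.
$$

We shall see that $\Psi$ exists almost everywhere and is locally integrable. Rescale $\mu$ and $s$ according to the proximate orders $\rho(r)$ and $\rho(r)+1$:

$$
\mu_r(E)=\frac{\mu(rE)}{V(r)},\qquad s_r(E)=\frac{s(rE)}{rV(r)}.
$$

Azarin's *limit set* $\operatorname{Fr}[\mu]$ consists of all limits of sequences $\mu_{r_n}$ with $r_n\to\infty$, and $\operatorname{Fr}[s]$ is defined likewise. A measure is *regular* if its limit set has exactly one element.

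**Theorem 1** ([GP, Theorem 5.8]). *Assume (H), and suppose that $\kappa(\lambda)\ne0$ for all real $\lambda$. If $s$ is regular, then $\operatorname{Fr}[s]=\{ct^\rho dt\}$ for some $c\in\mathbb C$, and*

$$
\mu_r\longrightarrow \frac{c}{\kappa(0)}\,t^{\rho-1}dt\qquad(r\to\infty).
$$

*In particular, $\mu$ is regular and $\operatorname{Fr}[\mu]$ consists of this measure.*

The complete proof is in §§3–4. Section 5, which is not needed for Theorem 1, derives the companion theorems of [GP] from the same argument.

## 2. Earlier work and what is new

Wiener's second Tauberian theorem [W] treats $\rho(r)\equiv1$. It requires a continuous kernel with a finite amalgam norm, and it assumes that $\Psi(r)/r$ has a limit. Bingham, Goldie and Teugels [BGT, Theorem 4.9.1] allow regular variation, but require a positive measure and an amalgam condition. Theorem 1 removes these restrictions.

The only earlier proof of Theorem 1 that I know is the original one. It has four parts:

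1. a theory of limit sets of Radon measures [GP, §3];
2. an Abelian theorem, which gives a convolution equation for each limit measure [GP, Theorem 4.8];
3. an extension of Carleman's analytic continuation lemma, based on Wiener's division theorem and Montel's theorem [GP, Theorem 5.1];
4. a description of the measures with finite Carleman spectrum, which solves the equation [GP, Theorems 5.2–5.6].

Theorem 1 contains Wiener's theorem, so a self-contained proof should also be compared with the short proofs of that result. Korevaar's proof [Ko] and the textbook proof [R, Chapter 9] show that a distributional Fourier transform vanishes near each frequency, and then combine these local statements. Kac's short proof [Ka] needs an extra moment condition on the kernel. Esterle's proof [E] uses the heat semigroup in complex time and the Ahlfors–Heins theorem.

The statements in this note are known. The contribution is the proof, which has two ingredients.

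* **A direct reduction (§4).** The function $x\mapsto\int\varphi\,d\mu_{e^x}$ is bounded and uniformly continuous. A single identity shows that its convolution with an ordinary $L^1$ kernel has a limit. This disposes of the measure, the weight and the roughness of $K$ together, for every $\rho$. No limit measure of $\mu$ has to be extracted or studied.
* **A Gaussian proof of the Wiener–Pitt theorem (§3).** Each convolution with a fixed wide modulated Gaussian at least halves the size of the function at infinity. After $n$ steps, the factor $2^{-n}$ outweighs the normalising factor $\sqrt n$ of the Gaussian. This handles a whole compact set of frequencies at once. It needs no local division, partition of unity, distribution theory, duality or complex analysis. I have not seen this argument in the literature.

Some of the ideas are borrowed. Estimate (2) below is the Gaussian case of a standard lemma of Wiener theory [Ko, Lemma 1]. Playing geometric decay against polynomial growth is the idea of Newman's proof of the $1/f$ theorem [N]. The last step of §3 is the usual passage from Wiener's theorem to Pitt's. Smoothing by a test function is standard in Tauberian theory for distributions; see, for example, [CJ].

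Apart from calculus and basic integration theory, the proof of Theorem 1 uses two standard facts. Both serve only to unpack the word "regular".

* *Helly's selection theorem:* a sequence of measures whose total variations are bounded on each compact set has a vaguely convergent subsequence.
* A dilation-invariant Radon measure on $(0,\infty)$ is a multiple of $dt/t$.

## 3. The Gaussian argument

Write $\hat k(\lambda)=\int k(y)e^{-i\lambda y}dy$. For a bounded measurable function $h$ on $\mathbb R$, put

$$
N(h)=\limsup_{x\to+\infty}|h(x)|.
$$

This is a seminorm. Fatou's lemma, in its $\limsup$ form for dominated functions, gives

$$
N(f*h)\le\|f\|_1\,N(h)\qquad(f\in L^1(\mathbb R)).\tag{1}
$$

**Proposition 2** (Wiener, Pitt). *Let $k\in L^1(\mathbb R)$, let $h$ be bounded and uniformly continuous, and suppose that $N(k*h)=0$.*

*(a) Let $a\in C_c(\mathbb R)$ be such that $\hat k$ has no zeros on $\operatorname{supp}a$ and $f(y)=\int a(\lambda)e^{i\lambda y}d\lambda$ is integrable. Then $N(f*h)=0$.*

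*(b) If $\hat k$ has no real zeros, then $N(h)=0$.*

**Proof.** (a) For $\tau>0$, let

$$
G_\tau(y)=\tau^{-1/2}e^{-\pi y^2/\tau},\qquad G_{\tau,\lambda}(y)=e^{i\lambda y}G_\tau(y).
$$

Then $G_{\tau,\lambda}*G_{\tau',\lambda}=G_{\tau+\tau',\lambda}$. The function $R_{\tau,\lambda}=\hat k(\lambda)G_{\tau,\lambda}-k*G_{\tau,\lambda}$ is given by

$$
R_{\tau,\lambda}(x)=\int k(y)\,e^{i\lambda(x-y)}\big(G_\tau(x)-G_\tau(x-y)\big)\,dy.
$$

Since $\|G_\tau\|_1=1$ and $\|G_\tau'\|_1=2/\sqrt\tau$, we have

$$
\|R_{\tau,\lambda}\|_1\le2\int|k(y)|\min\big(1,|y|/\sqrt\tau\big)\,dy\longrightarrow0\qquad(\tau\to\infty).\tag{2}
$$

This bound does not depend on $\lambda$, and $|\hat k|$ is bounded away from zero on $\operatorname{supp}a$. So we can fix $\tau$ such that $\|R_{\tau,\lambda}\|_1\le\frac12|\hat k(\lambda)|$ for all $\lambda\in\operatorname{supp}a$.

For such $\lambda$, put $h_0=h$ and $h_n=G_{n\tau,\lambda}*h$ for $n\ge1$. Then

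$$
\hat k(\lambda)\,h_{n+1}=R_{\tau,\lambda}*h_n+G_{(n+1)\tau,\lambda}*(k*h).
$$

By (1), $N(h_{n+1})\le\frac12N(h_n)$. Hence

$$
N(G_{n\tau,\lambda}*h)\le2^{-n}N(h)\qquad(\lambda\in\operatorname{supp}a).
$$

Now integrate in $\lambda$. The functions

$$
f_n(y)=\sqrt{n\tau}\int a(\lambda)\,G_{n\tau,\lambda}(y)\,d\lambda=e^{-\pi y^2/(n\tau)}f(y)
$$

tend to $f$ in $L^1$ by dominated convergence. By Fubini's theorem,

$$
(f_n*h)(x)=\sqrt{n\tau}\int a(\lambda)\,(G_{n\tau,\lambda}*h)(x)\,d\lambda.
$$

The integrand is dominated by $|a|\,\|h\|_\infty$, so Fatou's lemma applies. Together with (1), it gives

$$
N(f*h)\le N(f_n*h)+N\big((f-f_n)*h\big)\le\Big(\sqrt{n\tau}\;2^{-n}\|a\|_1+\|f-f_n\|_1\Big)N(h).
$$

The right side tends to $0$ as $n\to\infty$.

(b) Take $a(\lambda)=\max(1-|\lambda|/B,\,0)$ with $B>0$. Then $f(y)=BF(By)$, where $F(y)=4y^{-2}\sin^2(y/2)$ is integrable and $\int F>0$. By (a), the function

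$$
(f*h)(x)=\int F(y)\,h(x-y/B)\,dy
$$

tends to $0$ as $x\to+\infty$. As $B\to\infty$, it converges to $h(x)\int F$ uniformly in $x$, because $h$ is bounded and uniformly continuous. Hence $N(h)=0$. ∎

## 4. Proof of Theorem 1

Fix $\varphi\in C_c(0,\infty)$ and put

$$
g(r)=\int\varphi\,d\mu_r,\qquad q(x)=g(e^x),\qquad A=\int_0^\infty\varphi(t)\,t^{\rho-1}dt.
$$

Our goal is to show that $q(x)\to cA/\kappa(0)$ as $x\to+\infty$.

**Step 1: $q$ is bounded and uniformly continuous.** By (V), the ratio $V(ru)/V(r)$ is bounded in $r$ for each $u$, and it tends to $1$ as $u\to1$, uniformly in $r$. The first property and (H) give $\sup_{r>0}|\mu_r|([u,eu])<\infty$ for each $u$. So the measures $|\mu_r|$ are uniformly bounded on each compact set, and $g$ is bounded.

By the definition of $\mu_r$,

$$
\int\varphi(t/u)\,d\mu_r(t)=\frac{V(ru)}{V(r)}\,g(ru).\tag{3}
$$

As $u\to1$, the functions $\varphi(\cdot/u)$ tend uniformly to $\varphi$, with supports in a fixed compact set. The left side of (3) therefore tends to $g(r)$ uniformly in $r$. Hence $g(ru)-g(r)\to0$ uniformly in $r$.

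**Step 2: the basic identity.** Fubini's theorem and the substitution $v=t/u$ give

$$
\begin{aligned}
\int\frac{\varphi(t)}{t}\,ds_r(t)
&=\frac1{V(r)}\iint\varphi\Big(\frac vr\Big)K\Big(\frac tv\Big)\frac{dv}{v}\,d\mu(t)\\
&=\frac1{V(r)}\iint\varphi\Big(\frac t{ru}\Big)K(u)\,\frac{du}{u}\,d\mu(t)
=\int_0^\infty K(u)\,\frac{V(ru)}{V(r)}\,g(ru)\,\frac{du}{u}.
\end{aligned}\tag{4}
$$

To justify this, first make the same computation with $|\varphi|$, $|K|$ and $|\mu|$, using Tonelli's theorem. By Step 1, the last integral is then at most

$$
C_\varphi\int_0^\infty|K(u)|\,u^{\rho-1}\gamma(u)\,du<\infty,
$$

with $C_\varphi$ independent of $r$. Since $\varphi$ is arbitrary, this bound also shows that $\Psi$ exists almost everywhere and is locally integrable, and that the measures $|s_r|$ are uniformly bounded on each compact set.

**Step 3: $s_r\to ct^\rho dt$.** Let $\operatorname{Fr}[s]=\{\sigma\}$. By Helly's theorem, every sequence $s_{r_n}$ with $r_n\to\infty$ has a convergent subsequence, whose limit must be $\sigma$. Thus $s_r\to\sigma$. Letting $r\to\infty$ in

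$$
\int\varphi(t/u)\,ds_r(t)=\frac{uV(ru)}{V(r)}\int\varphi\,ds_{ru}
$$

gives $\int\varphi(t/u)\,d\sigma(t)=u^{\rho+1}\int\varphi\,d\sigma$ for all $u$ and $\varphi$. So $t^{-\rho-1}d\sigma(t)$ is dilation invariant, and $d\sigma=ct^\rho dt$ for some $c$.

**Step 4: conclusion.** By Step 3, the left side of (4) tends to $cA$. On the right side, replacing $V(ru)/V(r)$ by $u^\rho$ makes an error of at most

$$
\|g\|_\infty\int_0^\infty|K(u)|\,\Big|\frac{V(ru)}{V(r)}-u^\rho\Big|\,\frac{du}{u}.
$$

This error tends to $0$ by (V) and dominated convergence, with majorant $2|K(u)|u^{\rho-1}\gamma(u)$.

Put $k(y)=e^{-\rho y}K(e^{-y})$. Then $k\in L^1(\mathbb R)$ and $\hat k=\kappa$. With $r=e^x$ and $u=e^{-y}$, we have shown that

$$
(k*q)(x)\longrightarrow cA\qquad(x\to+\infty).\tag{5}
$$

The function $h=q-cA/\kappa(0)$ is therefore bounded and uniformly continuous, with $N(k*h)=0$. Proposition 2(b) gives $N(h)=0$, that is,

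$$
\int\varphi\,d\mu_r\longrightarrow\frac c{\kappa(0)}\int_0^\infty\varphi(t)\,t^{\rho-1}dt .
$$

Since $\varphi$ was arbitrary, Theorem 1 is proved. ∎

## 5. The companion theorems

Steps 1 and 2 use only (V) and (H). Step 3 and (5) also use the regularity of $s$, but not the condition $\kappa\neq0$. They yield the main Abelian theorem of [GP] and the variants of Theorem 1 in which $\kappa$ has zeros.

**Theorem 3** ([GP, Theorem 4.8]). *Under (H), we have $\sup_{r>0}|s|([r,er])/(rV(r))<\infty$, and*

$$
\operatorname{Fr}[s]=\{\Psi_\nu(v)\,dv:\ \nu\in\operatorname{Fr}[\mu]\},\qquad\text{where }\ \Psi_\nu(v)=\int K(t/v)\,d\nu(t).
$$

**Proof.** The bound was proved in Step 2. Suppose that $r_n\to\infty$ and $\mu_{r_n}\to\nu$. Formula (3), applied to $|\varphi|$ and $|\mu|$, gives

$$
\int|\varphi(t/u)|\,d|\mu_r|(t)\le C_\varphi\,u^\rho\gamma(u).
$$

The same bound holds for $|\nu|$, since total variation is lower semicontinuous under vague convergence. By (3), (4), dominated convergence and Fubini's theorem,

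$$
\int\frac{\varphi(t)}t\,ds_{r_n}(t)\longrightarrow\int K(u)\int\varphi(t/u)\,d\nu(t)\,\frac{du}u=\int\frac{\varphi(v)}v\,\Psi_\nu(v)\,dv.
$$

Thus $s_{r_n}\to\Psi_\nu(v)\,dv$, which proves one inclusion. The other follows because every sequence $r_n\to\infty$ has a subsequence along which $\mu_{r_n}$ converges. ∎

The next proof uses one further standard fact: a distribution with finite support is a linear combination of point masses and their derivatives.

**Theorem 4** ([GP, Theorems 5.6 and 5.7]). *Assume (H). Suppose that the set $Z$ of real zeros of $\kappa$ is finite and that $s$ is regular, with $\operatorname{Fr}[s]=\{ct^\rho dt\}$. If $0\in Z$, then $c=0$. Put $b=0$ in that case, and $b=c/\kappa(0)$ otherwise. Then every $\nu\in\operatorname{Fr}[\mu]$ has the form*

$$
d\nu(t)=\Big(b+\sum_{\lambda\in Z}c_\lambda t^{i\lambda}\Big)t^{\rho-1}dt,\qquad c_\lambda\in\mathbb C.
$$

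**Proof.** If $0\in Z$, then $G_\tau*k=-R_{\tau,0}$. By (5), (1) and (2),

$$
|cA|=N(G_\tau*k*q)\le\|R_{\tau,0}\|_1\,N(q)\longrightarrow0\qquad(\tau\to\infty).
$$

Since $\varphi$ is arbitrary, $c=0$. In both cases, therefore, $h=q-bA$ satisfies $N(k*h)=0$.

Let $\mu_{r_n}\to\nu$ with $r_n\to\infty$. Let $m$ be the image of $t^{-\rho}d\nu(t)-b\,dt/t$ under $t\mapsto\log t$, and put $\psi(y)=e^{-\rho y}\varphi(e^{-y})$. By (3), the functions $h(\cdot+\log r_n)$ converge pointwise and boundedly to $H=\psi*m$.

Proposition 2(a) now gives $f*H=0$ for every $a\in C_c^\infty(\mathbb R\setminus Z)$. So the distribution $\hat H$ is supported in $Z$, and $H(x)=\sum_{\lambda\in Z}P_\lambda(x)e^{i\lambda x}$ with polynomials $P_\lambda$. These polynomials are constant because $H$ is bounded.

Thus $\psi*m$ lies in the span of $\{e^{i\lambda x}:\lambda\in Z\}$ for every $\psi\in C_c(\mathbb R)$. This span is finite-dimensional, hence vaguely closed. Letting $\psi$ run through an approximate identity shows that $m$ has a density in this span, which is the assertion. ∎

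## References

[BGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[CJ] J. Čížek and J. Jelínek, A Tauberian theorem for distributions, *Comment. Math. Univ. Carolin.* 37 (1996), 479–488.

[E] J. Esterle, A complex-variable proof of the Wiener tauberian theorem, *Ann. Inst. Fourier* 30, no. 2 (1980), 91–96.

[GP] A. F. Grishin and I. V. Poedintseva, Abelian and Tauberian theorems for integrals, arXiv:1212.5686; *Algebra i Analiz* 26, no. 3 (2014), 1–88; English translation, *St. Petersburg Math. J.* 26 (2015), 357–409. Theorem numbers refer to the arXiv version.

[Ka] M. Kac, A remark on Wiener's Tauberian theorem, *Proc. Amer. Math. Soc.* 16 (1965), 1155–1157.

[Ko] J. Korevaar, Distribution proof of Wiener's Tauberian theorem, *Proc. Amer. Math. Soc.* 16 (1965), 353–355.

[N] D. J. Newman, A simple proof of Wiener's $1/f$ theorem, *Proc. Amer. Math. Soc.* 48 (1975), 264–265.

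[R] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.

[W] N. Wiener, Tauberian theorems, *Ann. of Math.* (2) 33 (1932), 1–100.
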